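\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}

\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\alg}[1]{#1\text{-}\mathrm{alg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\dfn}{\textbf}

\title{Degreewise free theories give proper models for simplicial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rezk's theorem that every multi-sorted simplicial
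theory can be replaced, up to Quillen equivalence, by one whose algebras form a
proper model category. Over a free theory, the set obtained by adjoining free
generators to an algebra depends only on the underlying set of that algebra.
It follows that cell attachments can be computed from the bar resolution, and
this gives properness. The pointed and cellular refinements are also proved.
\end{abstract}

\maketitle

\section{Introduction}

A model category is \emph{left proper} if cobase change along cofibrations
preserves weak equivalences, \emph{right proper} if base change along
fibrations does, and \emph{proper} if both conditions hold. Left properness is
a hypothesis of the standard existence theorem for localizations
\cite[4.1.1]{Hi}. It fails for many of Quillen's model categories of simplicial
algebras, for instance for associative algebras over $\mathbb Z$
\cite[\S2]{Re}. Rezk showed that the failure can always be repaired by changing
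the model. The purpose of this paper is to give a simpler proof of his results,
which are the following.

\begin{thmA}
Each model category of simplicial algebras is Quillen equivalent to a proper
model category.
\end{thmA}

The precise form of this statement is the main theorem of \cite{Re}. For a
simplicial theory $T$, we give the category $\alg T$ of simplicial algebras the
model structure whose fibrations and weak equivalences are detected on
underlying simplicial sets \eqref{thm-model}.

\begin{thmB}
For every simplicial theory $T$, with any set of sorts, there is a morphism of
simplicial theories $\varphi\colon S\to T$ for which
\begin{enumerate}
\item $\varphi_*\colon\alg S\rightleftarrows\alg T\;{:}\,\varphi^*$ is a
Quillen equivalence, and
\item the simplicial model category $\alg S$ is proper.
\end{enumerate}
\end{thmB}

There are two refinements.

\begin{thmC}
If $\alg T$ is pointed, one can arrange in Theorem B that $\alg S$ is pointed.
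\end{thmC}

\begin{thmD}
In both Theorem B and Theorem C, one can arrange that $\alg S$ is cellular in
the sense of Hirschhorn.
\end{thmD}

In particular, $\alg S$ can then be localized at any set of maps
\cite[4.1.1]{Hi}.

Rezk takes $S$ to be a cofibrant replacement of $T$ in a model category of
theories. He develops the homotopy theory of bimodules over theories, and shows
by an analysis of trees and degeneracy diagrams that a cofibration between
cofibrant theories makes its target a cofibrant right module. This implies that
coproduct with a free algebra preserves weak equivalences. A criterion adapted
from Dwyer and Kan then yields left properness.

Our proof needs no model structure on theories, no bimodules or degeneracy
diagrams, and no criterion for properness. We require only that $S$ be free in
each simplicial degree. Let $P$ be the operation of attaching cells to an
$S$-algebra along an inclusion $K\subset L$. We observe that
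\begin{enumerate}
\item[(a)] in each degree, $P(X)$ is a functor of the underlying \emph{set} of
$X$, so that $P$ carries the bar resolution $S^{\bullet+1}X\to X$ to a
resolution of $P(X)$; and
\item[(b)] $P(S^{p+1}X)\cong S(S^pX\amalg_KL)$, which visibly preserves weak
equivalences in $X$.
\end{enumerate}
Hence $P$ preserves weak equivalences \eqref{prop-main}.

The plan of resolving $T$ by free theories is Rezk's, and so is the deduction
of Theorem C from Theorem B. Our resolution is the analogue of the standard
resolution of a category used by Dwyer and Kan \cite{DK}. The normal form
\eqref{lemma-normal} is elementary universal algebra. It corresponds to the
essential trees of \cite[\S10]{Re}, and is of the same kind as the polynomial
expansions of coproducts in Batanin and Berger \cite{BB}. The results of
\S\ref{sec-homotopy} are known: see \cite[II.4]{Qu}, \cite{Sc} and
\cite[\S\S7--8]{Re}, the last of which also uses the bar resolution. We prove
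them for completeness. Voevodsky \cite{Vo} makes systematic use of the fact that
arbitrary functors preserve simplicial homotopy equivalences. What is new here,
as far as we know, is the combination of (a) and (b). It also avoids the
filtrations of cell attachments by which left properness is usually proved for
algebras over operads \cite{Sp,Mu,BB}.

\subsection{Notation and conventions}\label{subsec-conventions}

Fix a set of \dfn{sorts}. A \dfn{graded} set or simplicial set $Z$ is a family
$Z(j)$ indexed by the sorts, and homotopical notions are applied to each sort
separately. The subscript $n$ always denotes simplicial degree.

We use the following standard facts about simplicial sets \cite{GJ}. They form
a proper model category, in which weak equivalences are closed under finite
products, coproducts and filtered colimits. Kan's functor $\Ex^\infty$ preserves
finite products, takes fibrant values, and receives a natural weak equivalence
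from the identity. The \dfn{diagonal principle} \cite[IV.1.7]{GJ} says that a
map of bisimplicial sets which is a weak equivalence on each row, or on each
column, induces a weak equivalence of diagonals.

Call an augmented simplicial object \dfn{split} if it admits an extra
degeneracy, at either end. Every functor preserves split objects, and the
augmentation of a split simplicial set is a weak equivalence onto a discrete
set \cite[III.5.1]{GJ}. The diagonal principle therefore gives

\begin{lemma}\label{lemma-split}
Let $Y_\bullet\to Y$ be an augmented simplicial object in graded simplicial
sets. If $(Y_\bullet)_n\to Y_n$ is split for each $n$, then
$\diag Y_\bullet\to Y$ is a weak equivalence.
\end{lemma}

It will be important that the splittings for different $n$ need not be
compatible.

\subsection{Organization of the paper}

In \S\ref{sec-theories} we recall theories and the bar resolution, and in
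\S\ref{sec-homotopy} the model structure and its homotopy invariance. Three
facts about free theories are proved in \S\ref{sec-free}. The main argument is
in \S\ref{sec-proper}, and Theorems A--D are deduced in \S\ref{sec-proofs}.

\section{Theories and algebras}\label{sec-theories}

In this section we fix definitions, which agree with those of \cite[\S4]{Re}.
A general reference for theories over sets is \cite{ARV}.

\subsection{Theories}\label{subsec-theories}

A \dfn{theory} $R$ is a monad on graded sets which preserves filtered colimits.
Its algebras form a complete and cocomplete category, whose limits and filtered
colimits are computed in graded sets.

For a list of sorts $w=(i_1,\dots,i_k)$, $k\geq0$, put
$Z^w=Z(i_1)\times\dots\times Z(i_k)$. Let $R(w;j)$ be the set of
\dfn{operations} from $w$ to $j$, that is, of elements of sort $j$ in the free
algebra on variables of sorts $i_1,\dots,i_k$. A theory amounts to these sets
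together with their variables and their substitution maps
\[
R(w;j)\times\textstyle\prod_r R(v;i_r)\to R(v;j),
\]
subject to unit and associativity laws. An algebra amounts to a graded set $X$
with maps $R(w;j)\times X^w\to X(j)$ which respect variables and substitution.

\subsection{Simplicial objects}

A \dfn{simplicial theory} $T$ is a simplicial object in the category of
theories. It defines a monad $(T,\mu,\eta)$ on graded simplicial sets by
$(TZ)_n=T_nZ_n$, and $\alg T$ is the category of algebras over this monad. Thus
a $T$-algebra $X$ has a $T_n$-algebra $X_n$ in each degree, and its structure is
compatible with the simplicial operators. Limits and colimits in $\alg T$ are
computed degreewise, in the categories of $T_n$-algebras.

A morphism $\varphi\colon S\to T$ induces a restriction functor
$\varphi^*\colon\alg T\to\alg S$. Its left adjoint $\varphi_*$ is also computed
degreewise, and satisfies $\varphi_*SZ\cong TZ$. We call $\varphi$ a \dfn{weak
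equivalence} if $\varphi_Z\colon SZ\to TZ$ is a weak equivalence for every
graded simplicial set $Z$.

\subsection{Cell attachments}

Let $K\subset L$ be graded simplicial sets, and let $X$ be a $T$-algebra with a
map $K\to X$. The map from $X$ to the pushout $X\amalg_{TK}TL$ in $\alg T$ is
called a \dfn{cell attachment}. Put $C_n=L_n\smallsetminus K_n$. Since
$L_n=K_n\amalg C_n$, there is an isomorphism of $T_n$-algebras
\begin{equation}\label{eq-cell}
(X\amalg_{TK}TL)_n\cong X_n\amalg T_nC_n,
\end{equation}
natural in the algebra $X$ under $TK$. A \dfn{cell map} is the composite of a
sequence $X^0\to X^1\to X^2\to\cdots$ of cell attachments. By \eqref{eq-cell},
a cell map $X\to Y$ has in each degree the form $X_n\to X_n\amalg T_nC_n$ for
some graded set $C_n$.

\subsection{The bar resolution}\label{subsec-bar}

Let $X$ be a $T$-algebra with structure map $\xi$. Its \dfn{bar resolution} is
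the simplicial object $B_pX=T^{p+1}X$ in $\alg T$, augmented to $X$ by $\xi$,
with
\[
d_i=T^i\mu\quad(i<p),\qquad d_p=T^p\xi,\qquad s_i=T^{i+1}\eta.
\]
In degree $n$ it is the augmented simplicial $T_n$-algebra
$T_n^{\bullet+1}X_n\to X_n$. This has two familiar splittings.
\begin{enumerate}
\item It is always split in graded sets, by the maps
$\eta\colon T_n^{p+1}X_n\to T_n^{p+2}X_n$.
\item If $X_n=T_nG$ is free, it is split in $T_n$-algebras, by the maps
$T_n^{p+2}\eta_G$.
\end{enumerate}

\section{Homotopy theory of algebras}\label{sec-homotopy}

In this section $S$ and $T$ are arbitrary simplicial theories.

\begin{thm}\label{thm-model}
There is a right proper, cofibrantly generated simplicial model structure on
$\alg T$ whose fibrations and weak equivalences are those of the underlying
graded simplicial sets. Every cofibration $X\to Y$ is a retract, under $X$, of
a cell map.
\end{thm}

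\begin{proof}
This is Quillen's path object argument. Let $I$ and $J$ be the sets obtained by
applying $T$ to the boundary inclusions and the horn inclusions respectively,
each placed in a single sort. Their domains and codomains are finitely
presentable, since filtered colimits of algebras are computed on underlying
objects. By Kan's transfer theorem \cite[11.3.2]{Hi}, the model structure exists
and is generated by $I$ and $J$, provided that every relative $J$-cell complex
$f\colon X\to Y$ is a weak equivalence.

The description \eqref{subsec-theories} of theories and algebras involves only
finite products. So let $E$ be an endofunctor of simplicial sets which preserves
finite products, with a natural map $\gamma\colon\mathrm{Id}\to E$. Then $EX$ is
an algebra over the theory with operations $E(T(w;j))$. By restriction along
$\gamma$ it is a $T$-algebra, and $\gamma_X$ is a homomorphism. This applies to
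$\Ex^\infty$, and to $(-)^M$ for any simplicial set $M$.

Take $E=\Ex^\infty$. The map $f$ has the left lifting property for fibrations.
Lifting against $EX\to *$ gives $r\colon Y\to EX$ with $rf=\gamma_X$. Lifting
against $(EY)^{\Delta[1]}\to EY\times EY$ extends the constant homotopy on $X$
to a homotopy $(Ef)r\simeq\gamma_Y$. Thus $rf$ and $(Ef)r$ are invertible in the
homotopy category of graded simplicial sets. Hence so are $r$ and $f$, as
required.

The cotensor $(-)^M$ has the left adjoint given by
$(X\otimes M)_n=\coprod_{M_n}X_n$, and these functors make $\alg T$ a simplicial
category. Right properness and the cotensor form of axiom SM7 concern only
limits, cotensors, fibrations and weak equivalences, so they are inherited from
simplicial sets. Finally, the small object argument factors any map as a cell
map followed by a trivial fibration, and the retract argument gives the last
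assertion.
\end{proof}

\begin{prop}\label{prop-invariance}
If $\varphi\colon S\to T$ is a weak equivalence, then $(\varphi_*,\varphi^*)$ is
a Quillen equivalence.
\end{prop}

\begin{proof}
The functor $\varphi^*$ preserves and reflects fibrations and weak equivalences.
So it suffices to show that the unit $X\to\varphi^*\varphi_*X$ is a weak
equivalence for cofibrant $X$. By \eqref{thm-model} and passage to retracts, we
may assume that each $X_n$ is a free $S_n$-algebra. Consider the square of
underlying graded simplicial sets
\[
\begin{CD}
\diag B_\bullet X @>>> \diag\varphi_*B_\bullet X\\
@VVV @VVV\\
X @>>> \varphi_*X.
\end{CD}
\]
In each degree the bar resolution is split in algebras
(\ref{subsec-bar}\,(2)), and so it remains split after applying $\varphi_*$.
The vertical maps are therefore weak equivalences by \eqref{lemma-split}. The
top map is the diagonal of the weak equivalences
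$\varphi\colon S(S^pX)\to T(S^pX)$. Hence the bottom map is a weak equivalence.
\end{proof}

\section{Free theories}\label{sec-free}

\subsection{Terms}

A \dfn{signature} $A$ is a family of sets $A(w;j)$ of operation symbols. The
\dfn{terms} on a graded set $Z$ are defined inductively. Each \dfn{letter}
$z\in Z(j)$ is a term of sort $j$. If $a\in A(w;j)$, and $t_1,\dots,t_k$ are
terms whose sorts form the list $w$, then the expression $a(t_1,\dots,t_k)$ is a
term of sort $j$. The terms on $Z$ form a graded set $FA(Z)$, and substitution
makes $FA$ a theory, the \dfn{free theory} on $A$.

An $FA$-algebra is a graded set $X$ with a function $a_X\colon X^w\to X(j)$ for
each $a\in A(w;j)$, subject to no equations. A morphism of theories $FA\to R$ is
a choice of an element of $R(w;j)$ for each $a\in A(w;j)$. Thus $F$ is left
adjoint to the functor $U$ which sends a theory to its family of operations.

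We call a simplicial theory $S$ \dfn{degreewise free} if each $S_n$ is a free
theory. No condition is placed on the faces or degeneracies.

\begin{lemma}\label{lemma-resolution}
Every simplicial theory $T$ receives a weak equivalence $\varphi\colon S\to T$
from a degreewise free theory.
\end{lemma}

\begin{proof}
Let $\varphi\colon S\to T$ be the diagonal of the comonad resolution
$(FU)^{\bullet+1}T\to T$. Then $S_n=(FU)^{n+1}T_n$ is free. For each $n$, the
unit of the adjunction splits $U(FU)^{\bullet+1}T_n\to UT_n$. So each
$S(w;j)\to T(w;j)$ is a weak equivalence by \eqref{lemma-split}. This says that
$\varphi_Z$ is a weak equivalence when $Z$ is discrete with finitely many
elements. The same follows for all discrete $Z$ by taking filtered colimits. It
then follows for all $Z$ by the diagonal principle, since $SZ$ is the diagonal
of $(m,n)\mapsto S_mZ_n$, and likewise for $T$.
\end{proof}

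\begin{lemma}\label{lemma-preserves}
If $S$ is degreewise free, then $Z\mapsto SZ$ preserves weak equivalences of
graded simplicial sets.
\end{lemma}

\begin{proof}
A term is determined by its shape and by the list of letters which fill it. So
for fixed $m$, each sort of $S_mZ$ is, naturally in $Z$, a coproduct of finite
products $Z^w$. Such a functor preserves weak equivalences. Now apply the
diagonal principle to $(m,n)\mapsto S_mZ_n$.
\end{proof}

\subsection{Reduced terms}

Fix a free theory $R=FA$, and let $Z$ and $C$ be graded sets. Call a term on
$Z\amalg C$ \dfn{reduced} if each of its subterms, itself included, either is a
single letter of $Z$ or contains a letter of $C$. Thus all letters are reduced,
and $a(t_1,\dots,t_k)$ is reduced exactly when all the $t_r$ are reduced and at
least one of them is not a letter of $Z$. Let $W_C(Z)$ be the graded set of
reduced terms. By substitution of letters, it is a functor of the graded sets
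$Z$ and $C$.

\begin{lemma}\label{lemma-normal}
For an $R$-algebra $X$, the underlying graded set of the coproduct $X\amalg RC$
is $W_C(X)$, naturally in $X$ and $C$.
\end{lemma}

\begin{proof}
Let a symbol $a$ act on $W_C(X)$ by
\[
(t_1,\dots,t_k)\longmapsto
\begin{cases}
a_X(t_1,\dots,t_k)\in X&\text{if every $t_r$ is a letter of $X$,}\\
\text{the term }a(t_1,\dots,t_k)&\text{otherwise.}
\end{cases}
\]
The first case includes $k=0$. There are no equations to check, so $W_C(X)$ is
an $R$-algebra. It contains $X$ as a subalgebra and is generated by $X$ and $C$.
Given a homomorphism $g\colon X\to Y$ and a map $C\to Y$, evaluation of terms
defines an extension $W_C(X)\to Y$. This respects the operations: in the first
case because $g$ does, and in the second by definition. Hence $W_C(X)$ is the
coproduct. Substitution along a homomorphism $X\to X'$ and a map $C\to C'$
respects both cases of the formula, which proves naturality.
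\end{proof}

\section{Cell attachments and properness}\label{sec-proper}

In this section we show that degreewise free theories have proper categories of
algebras.

\begin{prop}\label{prop-main}
Let $S$ be degreewise free, and let $K\subset L$ be graded simplicial sets. Then
the functor $P(X)=X\amalg_{SK}SL$ preserves weak equivalences of $S$-algebras
under $SK$.
\end{prop}

\begin{proof}
Let $X$ be an algebra with a map $u\colon K\to X$. Put $u_{-1}=u$ and
\[
u_p=\eta\circ u_{p-1}\colon K\to S^{p+1}X\qquad(p\geq0).
\]
Naturality of $\eta$ and the unit laws give $d_iu_p=u_{p-1}$, $s_iu_p=u_{p+1}$
and $\xi u_0=u$. So $B_\bullet X\to X$ is an augmented simplicial object in
algebras under $SK$, naturally in $X$, and we may apply $P$ to it.

(a) \emph{The map $\diag P(B_\bullet X)\to P(X)$ is a weak equivalence.}
Fix $n$ and put $C=L_n\smallsetminus K_n$. Since $S_n$ is free, \eqref{eq-cell}
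and \eqref{lemma-normal} give $P(Y)_n\cong W_C(Y_n)$, naturally in $Y$. Hence
$P(B_\bullet X)_n\to P(X)_n$ is obtained by applying the functor $W_C$ to the
augmented simplicial graded set $S_n^{\bullet+1}X_n\to X_n$. The latter is split
(\ref{subsec-bar}\,(1)), and therefore so is the former. Now apply
\eqref{lemma-split}.

(b) \emph{Each functor $X\mapsto P(B_pX)$ preserves weak equivalences.}
The homomorphism $SK\to S(S^pX)$ adjoint to $u_p$ is $S(u_{p-1})$. The free
algebra functor preserves pushouts, so there is a natural isomorphism
\[
P(B_pX)\cong S(S^pX\amalg_KL),
\]
with the inner pushout formed in graded simplicial sets. The functor $S$
preserves weak equivalences by \eqref{lemma-preserves}, and $-\amalg_KL$
preserves them because simplicial sets are left proper.

By (b) and the diagonal principle, $X\mapsto\diag P(B_\bullet X)$ preserves weak
equivalences. By (a), so does $P$.
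\end{proof}

\begin{cor}\label{cor-proper}
If $S$ is degreewise free, then $\alg S$ is proper.
\end{cor}

\begin{proof}
Right properness is part of \eqref{thm-model}. Let $X\to X'$ be a weak
equivalence and $X\to Y$ a cofibration. We must show that $Y\to Y\amalg_XX'$ is
a weak equivalence. By passage to retracts, we may assume that $X\to Y$ is the
composite of cell attachments $X=X^0\to X^1\to\cdots$. Induction on $r$, using
\eqref{prop-main}, shows that each $X^r\to X^r\amalg_XX'$ is a weak equivalence.
Hence so is the colimit of these maps.
\end{proof}

\begin{rem}
The corollary also holds for any retract $S$ of a degreewise free theory
$\tilde S$. Indeed, if $\rho\colon\tilde S\to S$ is the retraction, the identity
maps of $X$ and $L$ induce natural maps of graded simplicial sets
\[
X\amalg_{SK}SL\longrightarrow\rho^*X\amalg_{\tilde SK}\tilde SL
\longrightarrow X\amalg_{SK}SL.
\]
Their composite is an $S$-homomorphism fixing $X$ and $L$, so it is the
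identity. Thus \eqref{prop-main} passes from $\tilde S$ to $S$. The cofibrant
theories of \cite[\S7]{Re} are such retracts, so we recover the result of
\cite[\S11]{Re} that every cofibrant theory has a proper category of algebras.
This remark is not used below.
\end{rem}

\section{Proofs of the theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorems A and B]
Take $\varphi\colon S\to T$ from \eqref{lemma-resolution}. It induces a Quillen
equivalence by \eqref{prop-invariance}, and the simplicial model category
$\alg S$ is proper by \eqref{cor-proper}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Keep $\varphi\colon S\to T$ as above. The hypothesis says that $T\varnothing$ is
the terminal object $*$. Form $S'_n$ from $S_n$ by adjoining a constant $e_j$ of
each sort $j$, and imposing $a(e_{i_1},\dots,e_{i_k})=e_j$ for every operation
$a$ from $(i_1,\dots,i_k)$ to $j$. This defines a simplicial theory $S'$ whose
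algebras are the $S$-algebras under $*$. In particular $\alg{S'}$ is pointed,
and $S'Z=*\amalg SZ$, the coproduct being taken in $\alg S$. The pushouts,
pullbacks, fibrations and weak equivalences of $\alg{S'}$, and hence also its
cofibrations, are those of $\alg S$. So $\alg{S'}$ is proper.

Each $T_n$ has exactly one constant of each sort, so $\varphi$ extends to
$\varphi'\colon S'\to T$. The map $SZ\to S'Z$ is the cobase change of the weak
equivalence $\varphi_\varnothing\colon S\varnothing\to *$ along the cofibration
$S\varnothing\to SZ$. It is therefore a weak equivalence by \eqref{cor-proper}.
Hence $\varphi'$ is a weak equivalence, and \eqref{prop-invariance} shows that
$S'$ is the required theory.
\end{proof}

\begin{proof}[Proof of Theorem D]
We show that both $\alg S$ and $\alg{S'}$ are cellular. By \cite[12.1.1]{Hi},
this means that, for the generating sets $I$ and $J$ of \eqref{thm-model},
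\begin{enumerate}
\item the domains of $J$ are small relative to $I$;
\item each cofibration $X\to Y$ is the equalizer of
$Y\rightrightarrows Y\amalg_XY$; and
\item every map from a domain or codomain of $I$ to a presented relative
$I$-cell complex factors through a subcomplex whose number of cells is bounded
by a fixed cardinal.
\end{enumerate}
Condition (1) holds because these domains are finitely presentable.

For (2) it suffices to treat $\alg S$, since $\alg{S'}$ has the same
cofibrations, pushouts and equalizers. A retract of an equalizer diagram is an
equalizer diagram, so we may assume that $X\to Y$ is a cell map. By
\eqref{eq-cell} and \eqref{lemma-normal}, the diagram in degree $n$ is then
\[
X_n\to W_C(X_n)\rightrightarrows W_{C\amalg C}(X_n)
\]
for some graded set $C$. This is an equalizer, because a reduced term which is
not a letter of $X_n$ contains a letter of $C$, and so has two distinct images.

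For (3), note that subcomplexes are subalgebras by (2). By transfinite induction
on its presentation, a relative cell complex is the directed union of its
subcomplexes with finitely many cells. Indeed, the attaching map of a cell has
finitely presentable domain, so it lands in such a subcomplex of the preceding
stage. Thus each cell lies in such a subcomplex, and each simplex is generated
by the base and finitely many cells. Since the domains and codomains of $I$ are
finitely presentable, (3) follows.
\end{proof}

\end{document}
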